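\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem*{problem}{Problem}
\theoremstyle{plain}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{cor}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{question}[definition]{Question}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremD}{Theorem D}
\newtheorem*{theoremBW}{Bernstein-Walsh Theorem}
\newtheorem*{questionA}{Question A}
\newtheorem*{questionB}{Question B}
\numberwithin{equation}{section}

\def\D{{\mathbb{D}}}
\def\C{{\mathbb{C}}}
\def\Q{{\mathbb{Q}}}
\def\N{{\mathbb{N}}}
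\def\Z{{\mathbb{Z}}}
\def\T{{\mathbb{T}}}
\def\UU{{\mathcal{U}}}
\def\MM{{\mathcal{M}}}
\def\PP{{\mathcal{P}}}
\def\BB{{\mathcal{B}}}
\newcommand{\vp}{\varphi}
\newcommand{\Dbar}{\overline{\D}}

\begin{document}

\title[Derivatives of universal Taylor series]{Incomplete polynomials with controlled partial sums and derivatives of universal Taylor series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Incomplete polynomial, universal Taylor series, differentiation, Taylor coefficients}
\subjclass[2020]{30K05, 30E10, 30B10, 41A25}

\begin{abstract}
Let $f$ be a universal Taylor series in the unit disc, in the sense of Nestoridis. We show that $f'$ need not be universal, which settles a well-known open question. More precisely, given positive numbers $\varepsilon_n\to0$, one can choose $f$ so that, for every $j\geq1$ and all large $n$, the $n$-th partial sum of $f^{(j)}$ has modulus at least $\varepsilon_nn^j$ on the whole unit circle. This rate is optimal. The Taylor coefficients of the same function accumulate only at $0$ and $\infty$, which answers a second open question. We also show that differentiation fails to preserve universality on every simply connected proper subdomain of the plane. The proofs combine quantitative approximation by incomplete polynomials with a perturbation that controls all the partial sums of the approximants.
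\end{abstract}

\maketitle

\section{Introduction}

Incomplete polynomials are polynomials of the form $\sum_{s\leq k\leq \tau s}a_kz^k$, where the ratio $\tau>1$ is prescribed. Their study began with Lorentz \cite{Lorentz} and was carried over to the complex plane by means of weighted potential theory, see \cite{PV}. Recently, Charpentier and Maronikolakis \cite{CM1} proved a Bernstein-Walsh theorem for them, refining a result of Costakis and Tsirivas \cite{CT}. It says that, for $\tau$ large enough, incomplete polynomials approximate at a geometric rate a given holomorphic function on one compact set and the zero function on another. They used it to construct Taylor series whose partial sums come \emph{frequently} close to each target. We shall use the same idea for the opposite purpose, namely to force certain partial sums to \emph{stay away} from all targets.

We write $\D$ for the unit disc, $\T$ for the unit circle and $\N$ for the set of non-negative integers. Let $\Omega\neq\C$ be a simply connected domain containing $0$, and let $H(\Omega)$ be the Fr\'echet space of holomorphic functions on $\Omega$. For $f\in H(\Omega)$, let $S_nf=\sum_{k=0}^n\widehat f(k)z^k$ be the $n$-th partial sum of the Taylor series of $f$ at $0$. For a compact set $K$, the space $A(K)$ consists of the continuous functions on $K$ that are holomorphic in its interior, and carries the supremum norm $\Vert\cdot\Vert_K$. Finally, $\MM(\Omega)$ is the family of non-empty compact subsets of $\C\setminus\Omega$ with connected complement.

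\begin{definition}[Universal Taylor series]
A function $f\in H(\Omega)$ is \emph{$K$-universal} if every element of $A(K)$ is the uniform limit on $K$ of a subsequence of $(S_nf)_n$. It is a \emph{universal Taylor series} if it is $K$-universal for every $K\in\MM(\Omega)$. We then write $f\in\UU(\Omega)$.
\end{definition}

Nestoridis \cite{Nes} proved that $\UU(\D)$ is residual in $H(\D)$, and the same holds for any $\Omega$ as above, see \cite{MN}. In contrast with the earlier work of Luh \cite{Luh} and of Chui and Parnes \cite{CP}, the sets $K$ are allowed to meet $\partial\Omega$. The resulting class is stable in several ways. For instance, $\UU(\D)$ is unchanged if one moves the centre of expansion \cite{GLM,MN}, or if one replaces the partial sums by their Ces\`aro means \cite{Bay}. Its stability under differentiation has remained undecided.

\begin{questionA}
If $f\in\UU(\D)$, does $f'$ belong to $\UU(\D)$?
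\end{questionA}

Charpentier and Mouze \cite{CMo} rank this among the most important open questions of the theory, and it is recorded again in \cite{CMM1,CMM2}. By Weierstrass' theorem, $f'$ is $K$-universal whenever $K\in\MM(\D)$ does not meet $\T$. The strongest negative result that we know of is in \cite{CMo}. It provides a function that is $K$-universal for all proper compact subsets $K$ of $\T$, and has some universality outside $\Dbar$, but whose derivative loses the first property. This concerns a class larger than $\UU(\D)$ and leaves Question A open.

A related problem deals with the coefficients.

\begin{questionB}[see the introduction of \cite{CM2}]
If $f\in\UU(\D)$, is the set $\{\widehat f(n):n\in\N\}$ dense in $\C$?
\end{questionB}

In \cite{CM2}, counterexamples are given with $\UU(\D)$ replaced by the set of $K$-universal series, for some particular compact sets $K$. We answer both questions in the negative.

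\begin{theoremA}
Let $(\varepsilon_n)_n$ be a sequence of positive numbers tending to $0$. There is a dense set of functions $f$ in $H(\D)$ such that $f\in\UU(\D)$ and, for every $j\geq1$,
\[
\min_{\zeta\in\T}\big|S_n(f^{(j)})(\zeta)\big|\geq\varepsilon_nn^j\quad\text{for all large }n.
\]
\end{theoremA}

Taking $\varepsilon_n=(n+1)^{-1/2}$, we get a universal Taylor series none of whose derivatives is $K$-universal for any compact set $K$ that meets $\T$.

\begin{theoremB}
The functions in Theorem A can be chosen so that, for all large $n$,
\[
|\widehat f(n)|\leq e^{-\varepsilon_nn}\quad\text{or}\quad|\widehat f(n)|\geq e^{\varepsilon_nn}.
\]
In particular, there are universal Taylor series whose coefficients accumulate only at $0$ and $\infty$.
\end{theoremB}

In neither theorem can $(\varepsilon_n)_n$ be replaced by a positive constant (Proposition \ref{prop-sharp}). For an arbitrary domain, we determine exactly the compact sets on which universality survives differentiation.

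\begin{theoremC}
Let $\Omega\neq\C$ be a simply connected domain containing $0$. For any $\zeta\in\partial\Omega$, there exists $f\in\UU(\Omega)$ such that $S_n(f^{(j)})(\zeta)\to\infty$ as $n\to\infty$, for every $j\geq1$. Moreover, given $K\in\MM(\Omega)$ and $j\geq1$, the $j$-th derivative of every function in $\UU(\Omega)$ is $K$-universal if and only if $K\cap\partial\Omega=\emptyset$.
\end{theoremC}

We now explain where incomplete polynomials enter. A universal series is assembled from consecutive polynomial blocks, each of which brings the sum close to a target $h$ on a set $K$. If we aim at $h+\varepsilon z^{-s}$ instead of $h$, then the derivative is large on $K\cap\T$ when the block \emph{ends}. The difficulty lies in the partial sums that stop \emph{inside} a block. They cannot be repaired one coefficient at a time, as in \cite{CMo}, because $z^k$ is exponentially large on $K\setminus\T$.

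The theorem of \cite{CM1} allows us to use blocks supported in $[s,\tau s]$, so that only $O(s)$ partial sums have to be repaired. We repair them all at once by a random perturbation. This perturbation must be negligible on $K$ and on a large compact subset of $\D$. It also has partial sums of its own, which must not create new difficulties. We thus arrive at the following.

\begin{problem}
Given a compact set $X$, find incomplete polynomials that are small on $X$ and whose coefficients pass from large to negligible values in a single step.
\end{problem}

This is impossible if $X\supset\Dbar$, by Cauchy's inequalities. For sets with connected complement there is no other obstruction.

\begin{theoremD}
Let $X\subset\C$ be a compact set with connected complement that does not contain $\Dbar$. There exists $c\in(0,1)$ such that, for all large $k$, there are two polynomials $B_k^{\pm}=\sum_{ck\leq i\leq k/c}b_i^{\pm}z^i$ with $b_k^\pm=1$ and
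\[
\Vert B_k^\pm\Vert_X\leq e^{-ck},\qquad\sum_{i>k}|b_i^+|\leq e^{-ck},\qquad\sum_{i<k}|b_i^-|\leq e^{-ck}.
\]
\end{theoremD}

The idea of adding to an approximant a polynomial with large partial sums appears in \cite{CM2}, where it is credited to Mouze. The polynomials used there are $C^nz^{\sigma n}(1-z)^{\tau n}$. They are small only near $0$ and $1$, which confines the results to special compact sets. Theorem D removes this restriction. As a by-product, we obtain the main theorem of \cite{CM2} for all compact sets in $\MM(\D)$ (Corollary \ref{cor-pm}). The optimal rates in Theorems A and B also rely on the way blocks are chained in \cite{CM1}: their degrees grow geometrically, and the rate of approximation absorbs the growth of the preceding blocks.

Section \ref{sec-poly} deals with polynomials only. After collecting some tools, we prove Theorem D there and derive the perturbation result on which everything else depends. In Section \ref{sec-uts} we prove Theorems A and B, then Theorem C, and we end with some open problems.

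\section{Incomplete polynomials with controlled partial sums}\label{sec-poly}

\subsection{Tools from approximation theory}

For $0\leq a\leq b$, let $\PP[a,b]$ be the space of polynomials $\sum_{a\leq k\leq b}a_kz^k$. Note that
\begin{equation}\label{eq-der}
\Vert P^{(j)}\Vert_\T\leq d^j\sum_k|\widehat P(k)|\qquad(P\in\PP[0,d],\ d\geq1,\ j\in\N).
\end{equation}
We call a compact set \emph{full} if its complement is connected. Besides the theorems of Runge and Mergelyan, we use three standard facts without comment. The union of two disjoint full compact sets is full. A full compact set has a basis of full compact neighbourhoods. A simply connected domain has an exhaustion by full compact sets.

\begin{theoremBW}
Let $Y$ be a full compact set and $V$ an open set containing $Y$. There exist $C\geq1$ and $\theta\in(0,1)$ such that, for any bounded holomorphic function $\psi$ on $V$ and any $n\in\N$, some $W\in\PP[0,n]$ satisfies $\Vert\psi-W\Vert_Y\leq C\theta^n\Vert\psi\Vert_V$.
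\end{theoremBW}

Theorem 6.3.1 in \cite{Ran} gives this with $\theta$ depending only on $Y$ and $V$, and with $C$ depending also on $\psi$. The uniform boundedness principle removes the latter dependence.

The next lemma is the form of Theorem C in \cite{CM1} that we need. We include its short proof.

\begin{lemma}\label{lem-inc}
Let $K\subset\C\setminus\{0\}$ and $L$ be disjoint full compact sets, let $U\supset K$ be open and let $\Lambda\geq1$. Every sufficiently large integer $\tau$ has the following property. For any integer $s\geq1$ and any holomorphic function $\vp$ on $U$ with $\Vert\vp\Vert_U\leq\Lambda^s$, there exists $P\in\PP[s,\tau s]$ such that
\[
\Vert P\Vert_L\leq e^{-s}\quad\text{and}\quad\Vert P-\vp\Vert_K\leq e^{-s}.
\]
\end{lemma}

\begin{proof}
Choose disjoint open sets $V_1\supset L$ and $V_2\supset K$ with $V_2\subset U\cap\{|z|>\rho\}$ for some $\rho>0$. Put $\psi=0$ on $V_1$ and $\psi=z^{-s}\vp$ on $V_2$. Let $W$ be given by the Bernstein-Walsh Theorem for $Y=K\cup L$, $V=V_1\cup V_2$ and $n=(\tau-1)s$, and let $P=z^sW$. With $M=\max_Y|z|$, both norms are at most $(C\theta^{\tau-1}\Lambda M/\rho)^s$.
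\end{proof}

We also need to know that a random combination of polynomials is unlikely to be small anywhere on $\T$. The proof counts the intersections of a rational curve with lines, an argument familiar from Spijker's lemma \cite{Spi}.

\begin{lemma}\label{lem-random}
Let $A,B_1,\dots,B_N\in\PP[0,d]$, where $d\geq1$, and let $0<\delta\leq1$. Let $\xi_1,\dots,\xi_N$ be independent and uniformly distributed in $\D$. With probability at least $1-400Nd\delta$,
\[
\Big|A(\zeta)+\sum_{i=1}^N\xi_iB_i(\zeta)\Big|\geq\delta\max_{1\leq i\leq N}|B_i(\zeta)|\quad\text{for every }\zeta\in\T.
\]
\end{lemma}

\begin{proof}
We can treat each term $|B_i|$ of the maximum separately, conditioning on the variables other than $\xi_i$. So we may assume that $N=1$ and $B_1\neq0$. Write $-A/B_1=p/q$ in lowest terms, and let $\Gamma$ be the image of $\T$ under $p/q$, a connected subset of the Riemann sphere. The inequality can fail only if $\xi_1$ belongs to $E=\{\xi\in\D:\operatorname{dist}(\xi,\Gamma)<\delta\}$.

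For real $x$, the function $\operatorname{Re}(p\bar q)-x|q|^2$ on $\T$ is a trigonometric polynomial of degree at most $d$, and it vanishes identically for at most one $x$. Thus every vertical line, with at most one exception, contains at most $2d$ points of $\Gamma$. The same holds for horizontal lines.

Take a square grid of mesh $\delta$ that does not use the exceptional lines, and consider its closed squares that meet $\Gamma\cap2\D$. Their sides lie on at most $14/\delta$ lines. By connectedness, either $\Gamma$ lies in the interior of one square, or each of these squares has a point of $\Gamma$ on its boundary. A point belongs to at most four squares, so there are at most $112d/\delta$ of them. The concentric squares of side $3\delta$ cover $E$. Hence the area of $E$ is at most $1008d\delta<400\pi d\delta$.
\end{proof}

\subsection{One-sided control of the coefficients - Proof of Theorem D}

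We shall approximate one rational function $z^kH_k$ on $X$ in two ways: by a polynomial of degree at most $k$, and by a polynomial divisible by $z^k$. The difference of the two approximants will be the required polynomial.

\begin{proof}[Proof of Theorem D]
The open set $\D\setminus X$ is non-empty, so we may add the origin to $X$ and assume that $0\in X$. We construct $B_k^-$ and $B_k^+$ in parallel, and refer to the two cases as $(-)$ and $(+)$. Throughout, $k$ is large and $C$ denotes constants independent of $k$.

\smallskip
\emph{Step 1: choice of a pole.} We choose a full compact set $Y\supset X$, a compact set $Z\supset X$, a closed disc $\Delta$ with centre $a$ disjoint from $Y\cup Z$, a number $\eta\in(0,1)$, and polynomials $\omega_k\in\PP[\eta k,k]$ without zeros in $\Delta$, such that
\begin{equation}\label{eq-omega}
\Vert\omega_k\Vert_Z\,\max_{t\in\Delta}\Big|\frac{t^k}{\omega_k(t)}\Big|\leq e^{-2\eta k}.
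\end{equation}

In case $(-)$, take $Y=X$, $Z=X\cup\T$, any closed disc $\Delta\subset\D\setminus X$, and $\omega_k=z^{\lceil\eta k\rceil}$. If $M=\max_Z|z|$ and $\rho=\max_\Delta|t|<1$, the left-hand side of \eqref{eq-omega} is at most $C(M^\eta\rho^{1-\eta})^k$. So \eqref{eq-omega} holds if $\eta$ is small enough.

In case $(+)$, take $Z=X$, and let $Y$ be the complement of the unbounded component of $\C\setminus(X\cup\Dbar)$. Join a point of $\D\setminus X$ to $\infty$ by a path in $\C\setminus X$, and let $\zeta_0\in\T$ be the last point of this path in $\Dbar$. By Runge's theorem, there is a polynomial $\omega$, of degree $q$ say, with
\[
\omega(0)=0,\qquad\Vert\omega\Vert_X\leq1/2,\qquad|\omega(\zeta_0)|>2.
\]
The points of the path that come after $\zeta_0$ are not in $Y$. Taking one of them close to $\zeta_0$ as centre, we find a closed disc $\Delta$, disjoint from $Y$, on which $|\omega(t)|\geq2$ and $1<|t|^q\leq2$. Put $\omega_k=\omega^p$ with $p=\lfloor k/q\rfloor$. Since $|t|^k\leq2^{p+1}$ on $\Delta$, the left-hand side of \eqref{eq-omega} is at most $2^{1-p}$. We can therefore take $\eta=1/(4q)$.

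Note that $0<|a|<1$ and $\T\subset Z$ in case $(-)$, while $|a|>1$ and $\T\subset Y$ in case $(+)$.

\smallskip
\emph{Step 2: the rational function.} The map $b(z)=(\bar az-1)/(z-a)$ has modulus $1$ on $\T$, and $b(0)=1/a$, $b(\infty)=\bar a$. For $\sigma>0$, set
\[
H_k(z)=\frac{a}{z-a}\big(ab(z)\big)^{\lfloor\sigma k\rfloor}\ \text{ in case }(-),\qquad
H_k(z)=\frac{z}{z-a}\Big(\frac{b(z)}{\bar a}\Big)^{\lfloor\sigma k\rfloor}\ \text{ in case }(+).
\]
The pair $(H_k(0),H_k(\infty))$ equals $(-1,0)$ in case $(-)$ and $(0,1)$ in case $(+)$. As $b$ is bounded outside $\Delta$, we can fix $\sigma$ so small that
\begin{equation}\label{eq-H1}
|H_k|\leq e^{\eta k}\quad\text{on }\overline{\C\setminus\Delta}.
\end{equation}
In both cases we also have
\begin{equation}\label{eq-H2}
\Vert H_k\Vert_\T\leq C\min\{|a|,1/|a|\}^{\sigma k}.
\end{equation}

\smallskip
\emph{Step 3: the two approximants.} Let $\Pi_k$ be the principal part of $z^kH_k/\omega_k$ at $a$, so that
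\[
\Pi_k(z)=\frac1{2\pi i}\int_{\partial\Delta}\frac{t^kH_k(t)}{\omega_k(t)}\,\frac{dt}{z-t},\qquad z\notin\Delta.
\]
As in Hermite's interpolation formula, consider $A_k=z^kH_k-\omega_k\Pi_k$. This rational function has no finite pole, so it is a polynomial. It vanishes at $0$ to order at least $\eta k$, and $\omega_k\Pi_k=O(|z|^{k-1})$ at infinity. Hence $A_k\in\PP[\eta k,k]$ and $\widehat{A_k}(k)=H_k(\infty)$. By \eqref{eq-omega} and \eqref{eq-H1},
\begin{equation}\label{eq-A}
\Vert A_k-z^kH_k\Vert_Z\leq Ce^{-\eta k}.
\end{equation}

Next, \eqref{eq-H1} and the Bernstein-Walsh Theorem with $V=\C\setminus\Delta$ give a polynomial $W_k$ of degree at most $Ck$ such that
\begin{equation}\label{eq-W}
\Vert z^kW_k-z^kH_k\Vert_Y\leq e^{-k}\quad\text{and}\quad W_k(0)=H_k(0).
\end{equation}
The second condition is obtained by adjusting the constant term. Since $0\in Y$, this at most doubles $\Vert W_k-H_k\Vert_Y$.

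\smallskip
\emph{Step 4: conclusion.} Let $B_k^\pm=A_k-z^kW_k\in\PP[\eta k,Ck]$. Its $k$-th coefficient is $H_k(\infty)-H_k(0)=1$, and $\Vert B_k^\pm\Vert_X\leq Ce^{-\eta k}$ by \eqref{eq-A} and \eqref{eq-W}.

In case $(-)$, the terms of degree less than $k$ add up to $A_k$, which is exponentially small on $\T$ by \eqref{eq-H2} and \eqref{eq-A}. In case $(+)$, the terms of degree greater than $k$ add up to $-z^kW_k$, which is exponentially small on $\T$ by \eqref{eq-H2} and \eqref{eq-W}. There are $O(k)$ terms in each case, so Cauchy's inequalities give the result for $c$ small enough.
\end{proof}

\subsection{Control of all the partial sums}

We now show that a perturbation which is negligible on $X$ can make all the coefficients and partial sums large in a window $[s,\tau s]$, while hardly affecting the coefficients outside this window.

\begin{prop}\label{prop-pert}
Let $X$ be a full compact set that does not contain $\Dbar$. There exist an integer $\kappa\geq2$ and $\beta>0$ with the following property. Fix integers $\tau\geq\kappa^2$ and $\ell\geq0$. If the integer $s$ is large enough and $m=\tau s$, then for all $A,B_0\in\PP[0,m]$ there exist $\xi_0\in\D$ and $R\in\PP[2s/\kappa,\kappa m]$ such that, with $\Phi=A+\xi_0B_0+R$:
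\begin{enumerate}[(i)]
\item $\Vert R\Vert_X\leq e^{-\beta s}$ and $\sum_{i\notin[s,m]}|\widehat R(i)|\leq e^{-\beta s}$;
\item $|\widehat\Phi(n)|\geq e^{\beta s}$ for $s\leq n\leq m$;
\item $|(S_n\Phi)^{(j)}|\geq e^{\beta s}$ on $\T$, for $s\leq n<m$ and $0\leq j\leq\ell$;
\item $|(S_m\Phi)^{(j)}|\geq s^{-4}|B_0^{(j)}|$ on $\T$, for $0\leq j\leq\ell$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $c$ and $B_k^\pm$ be given by Theorem D, and put $\kappa=\lceil2/c\rceil$ and $\beta=c/3$. Implied constants depend only on $X$, $\tau$ and $\ell$. Consider the family of $O(s)$ polynomials
\[
\BB=\{B_n^-:\,s\leq n\leq\kappa s\}\cup\{z^iB^+_{n-\ell-1}:\,\kappa s<n\leq m,\ 0\leq i\leq\ell+1\}.
\]
For large $s$, those of the first kind lie in $\PP[2s/\kappa,m]$ and those of the second kind lie in $\PP[s,\kappa m]$. Therefore, by Theorem D,
\begin{equation}\label{eq-fam1}
\Vert B\Vert_X=O(e^{-cs})\quad\text{and}\quad\sum_{i\notin[s,m]}|\widehat B(i)|\leq e^{-cs}\qquad(B\in\BB).
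\end{equation}
For each $n\in[s,m]$, some $B\in\BB$ satisfies $\widehat B(n)=1$, namely $B_n^-$ or $z^{\ell+1}B^+_{n-\ell-1}$. We claim that, in addition,
\begin{equation}\label{eq-fam2}
\max_{B\in\BB}\big|(S_nB)^{(j)}(\zeta)\big|\geq2^{-\ell-2}\qquad(s\leq n<m,\ 0\leq j\leq\ell,\ \zeta\in\T).
\end{equation}

Suppose first that $n\leq\kappa s$. By \eqref{eq-der}, the $j$-th derivatives of $S_nB_n^-$ and of $z^n$ differ by $O(s^\ell e^{-cs})$ on $\T$, and the claim follows.

Suppose now that $\kappa s<n<m$. Write $B^+_{n-\ell}=G+T$, where $G=S_{n-\ell}B^+_{n-\ell}$ is monic of degree $n-\ell$, and let $W=(z-\zeta)^{\ell+1}B^+_{n-\ell}$. Then
\[
S_nW=(z-\zeta)^{\ell+1}G-z^{n+1}+S_n\big((z-\zeta)^{\ell+1}T\big).
\]
At $\zeta$, the $j$-th derivative of the first term vanishes, that of the second has modulus at least $1$, and that of the third is $O(s^\ell e^{-cs})$. Thus $|(S_nW)^{(j)}(\zeta)|\geq1/2$. Now $W$ is a linear combination of the polynomials $z^iB^+_{n-\ell}\in\BB$, $0\leq i\leq\ell+1$, with coefficients whose moduli add up to $2^{\ell+1}$. This proves \eqref{eq-fam2}.

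Let $\xi_0$ and $\xi_B$, $B\in\BB$, be independent and uniformly distributed in $\D$, and set
\[
R=e^{cs/2}\sum_{B\in\BB}\xi_BB.
\]
By \eqref{eq-fam1}, property (i) holds for every outcome when $s$ is large. For $s\leq n\leq m$ and $0\leq j\leq\ell$, apply Lemma \ref{lem-random} with $\delta=s^{-4}$ to
\[
(S_n\Phi)^{(j)}=(S_nA)^{(j)}+\xi_0(S_nB_0)^{(j)}+\sum_{B\in\BB}\xi_B\,e^{cs/2}(S_nB)^{(j)}.
\]
Apply it also to $\widehat\Phi(n)$, viewed as a combination of constant polynomials. These are $O(s)$ applications, each with $N=O(s)$ and $d=m=O(s)$. The probability that one of them fails is thus $O(1/s)$, uniformly in $A$ and $B_0$.

For large $s$ we can choose an outcome for which none fails. Then (iv) holds, and the quantities in (ii) and (iii) are at least $2^{-\ell-2}s^{-4}e^{cs/2}\geq e^{\beta s}$.
\end{proof}

\section{Derivatives of universal Taylor series}\label{sec-uts}

\subsection{Preliminary observations}\label{subsec-prelim}

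Since
\begin{equation}\label{eq-shift}
S_n(f^{(j)})=(S_{n+j}f)^{(j)},
\end{equation}
we may work with the derivatives of the partial sums of $f$.

As usual (see \cite{Nes,MN}), universality reduces to countably many conditions. Let $p$ run over the non-constant polynomials with coefficients in $\Q+i\Q$ and $|p(0)|>1$. Each compact set $\{z\notin\Omega:|p(z)|\leq1\}$ is full, because its complement is the union of the connected sets $\Omega$ and $\{|p|>1\}$, which both contain $0$. By Runge's theorem, each $K\in\MM(\Omega)$ lies in one of these sets.

Given $\zeta\notin\Omega$, add $\zeta$ to each of these sets, and pair the resulting sets with all the polynomials with coefficients in $\Q+i\Q$. A sequence $(K_i,h_i)_{i\geq1}$ that lists each such pair infinitely often will be called a \emph{test sequence at $\zeta$}. By Mergelyan's theorem, a function $f\in H(\Omega)$ belongs to $\UU(\Omega)$ as soon as $\Vert S_{n_i}f-h_i\Vert_{K_i}\to0$ for some integers $n_i\to\infty$.

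Finally, if $K'\ni1$ and $L\ni0$ are disjoint full compact sets, then $K'\cup L$ cannot contain the connected set $\Dbar$. So Proposition \ref{prop-pert} applies to $X=K'\cup L$.

\subsection{The unit disc - Proofs of Theorems A and B}

We begin by constructing a single block.

\begin{prop}\label{prop-block}
Let $K\in\MM(\D)$ with $1\in K$, let $h$ be a polynomial, let $r\in[1/2,1)$ and let $\ell\geq1$ be an integer. There exist integers $\lambda,N\geq2$ and $\alpha>0$ with the following property. For any integer $v\geq N$ and any $F\in\PP[0,v]$ with $\Vert F\Vert_{\frac12\Dbar}\leq v$, there exists $\Phi\in\PP[0,\lambda v]$ with $S_v\Phi=F$ such that, for $1\leq j\leq\ell$ and $v<n\leq\lambda v$:
\begin{enumerate}[(a)]
\item $\Vert\Phi-F\Vert_{r\Dbar}\leq1/v$ and $\Vert\Phi-h\Vert_K\leq2/\ell$;
\item $|\Phi^{(j)}|\geq\alpha(\lambda v)^j$ on $\T$;
\item $|(S_n\Phi)^{(j)}|\geq\min\{\alpha v^j,\,|F^{(j)}|-1\}$ on $\T$;
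\item $|\widehat\Phi(n)|\leq e^{-\alpha n}$ or $|\widehat\Phi(n)|\geq e^{\alpha n}$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: the parameters.} Let $L=r\Dbar$ and let $K'$ be a full compact neighbourhood of $K$ disjoint from $L$. Choose $\sigma>0$ such that $K'$ contains all points within distance $2\sigma$ of $K$, and put
\[
I=\{\zeta\in\T:\operatorname{dist}(\zeta,K)<\sigma\},\qquad J=\T\setminus I.
\]
The compact set $J$ is disjoint from $K\cup L$. It is full because $1\notin J$, and non-empty because $K'$ cannot contain $\T$. Runge's theorem gives a polynomial $Q$ such that
\begin{equation}\label{eq-Q}
Q(0)=0,\qquad|Q|<1/2\ \text{ on }K\cup L,\qquad|Q|>4\ \text{ on }J.
\end{equation}
Replacing $Q(z)$ by $Q(\rho z)$ for a suitable $\rho$ close to $1$, we may assume that $QQ'$ has no zero on $\T$.

Choose $M>1$ such that $K'\subset U:=\{1/2<|z|<M\}$. Let $\kappa$ and $\beta$ be given by Proposition \ref{prop-pert} for $X=K'\cup L$. Fix an integer $\tau\geq\max\{\kappa^2,\deg Q\}$ as in Lemma \ref{lem-inc}, applied to $K'$, $L$, $U$ and $\Lambda=3M$. We set
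\[
s=\kappa v,\qquad m=\tau s,\qquad\lambda=\kappa^2\tau.
\]
From now on $v$ is large, and all estimates are uniform in $F$.

\smallskip
\emph{Step 2: an oscillating target.} Let $\vp=h+\ell^{-1}z^{-s}-F$. The maximum principle for $F(z)/z^v$ on $\{|z|\geq1/2\}$ gives $\Vert F\Vert_U\leq v(2M)^v$. Hence
\[
\Vert\vp\Vert_U\leq\Vert h\Vert_U+2^s+v(2M)^v\leq\Lambda^s,
\]
and there exists $P\in\PP[s,m]$ with
\begin{equation}\label{eq-P}
\Vert P\Vert_L\leq e^{-s}\quad\text{and}\quad\Vert P-\vp\Vert_{K'}\leq e^{-s}.
\end{equation}

\smallskip
\emph{Step 3: avoiding cancellation.} The term $z^{-s}$ will make the derivatives large on $I$, and a multiple of $Q^s$ will make them large on $J$. We must ensure that these two terms do not cancel. For $1\leq j\leq\ell$, put
\[
u_j=(-1)^j\ell^{-1}z^{-s-j}\quad\text{and}\quad w_j=(Q')^jQ^{s-j}.
\]
As $QQ'$ has no zero on $\T$, we have, uniformly on $\T$,
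\begin{equation}\label{eq-asym}
(\ell^{-1}z^{-s})^{(j)}=s^ju_j(1+o(1))\quad\text{and}\quad(Q^s)^{(j)}=s^jw_j(1+o(1)).
\end{equation}
We claim that there are $\mu>0$, independent of $s$, and $t\in\C$ with $2^{-s}\leq|t|\leq1$, such that
\begin{equation}\label{eq-t}
|u_j+tw_j|\geq\mu\big(|u_j|+|tw_j|\big)\quad\text{on }\T,\qquad1\leq j\leq\ell.
\end{equation}

Let $\gamma_j$ be a continuous logarithm of $\theta\mapsto-u_j(e^{i\theta})/w_j(e^{i\theta})$ on $[0,2\pi]$. Then $|\gamma_j'|=O(s)$. So, for $0<\delta\leq1$, the curves $\gamma_1,\dots,\gamma_\ell$ can be covered by at most $Cs/\delta$ discs of radius $\delta$, where $C$ is independent of $s$ and $\delta$. In the cylinder $\C/2\pi i\Z$, the points within distance $\delta$ of these curves therefore form a set of area at most $4\pi Cs\delta$. The band $\{-s\log2\leq\operatorname{Re}x\leq0\}$ has area $2\pi s\log2$. For a small $\delta$ independent of $s$, it thus contains a point $x$ at distance at least $\delta$ from all the curves.

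Put $t=e^x$. Then $tw_j/u_j=-e^{x-\gamma_j}$, and \eqref{eq-t} follows because $|1-e^y|/(1+|e^y|)$ has a positive lower bound on $\{y:\operatorname{dist}(y,2\pi i\Z)\geq\delta\}$.

\smallskip
\emph{Step 4: the perturbation.} Apply Proposition \ref{prop-pert} with $A=F+P+tQ^s$ and $B_0=3^{-s}Q^s$. We get
\[
\Phi=F+P+t'Q^s+R,\qquad t'=t+3^{-s}\xi_0=t(1+o(1)),
\]
where $P+t'Q^s\in\PP[s,m]$ and $R\in\PP[2v,\lambda v]$. In particular $S_v\Phi=F$.

Since $|z^{-s}|\leq1$ on $K$, assertion (a) follows from \eqref{eq-Q}, \eqref{eq-P} and (i). If $n>v$ and $n\notin[s,m]$, then $\widehat\Phi(n)=\widehat R(n)$. So (i) and (ii) give (d), provided that $\alpha\leq\beta/\lambda$. Moreover, (i) and \eqref{eq-der} show that, on $\T$ and for $1\leq j\leq\ell$,
\begin{equation}\label{eq-ends}
\big|(S_n\Phi-F)^{(j)}\big|\leq1\ \ (v<n<s),\qquad\big|(S_n\Phi-\Phi)^{(j)}\big|\leq1\ \ (n\geq m).
\end{equation}

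To prove (b) on $I$, write
\[
\Phi=\ell^{-1}z^{-s}+t'Q^s+E,\qquad E=h+(P-\vp)+R.
\]
We have $\Vert E\Vert_{K'}\leq\Vert h\Vert_{K'}+2$, so Cauchy's estimates on discs of radius $\sigma$ give $E^{(j)}=O(1)$ on $I$. By \eqref{eq-asym} and \eqref{eq-t},
\[
|\Phi^{(j)}|\geq s^j(\mu-o(1))\big(|u_j|+|tw_j|\big)-O(1)\geq\frac{\mu}{2\ell}s^j\quad\text{on }I.
\]
On $J$, we use \eqref{eq-ends}, (iv), \eqref{eq-asym} and \eqref{eq-Q} to obtain
\[
|\Phi^{(j)}|\geq s^{-4}3^{-s}\big|(Q^s)^{(j)}\big|-1\geq(5/4)^s.
\]
Hence (b) holds for a small enough $\alpha$.

Finally, (c) follows from \eqref{eq-ends} if $n<s$, from (iii) if $s\leq n<m$, and from \eqref{eq-ends} and (b) if $n\geq m$.
\end{proof}

We now chain these blocks. A long pause between two blocks would spoil the rate in Theorem A. We therefore repeat each approximation until the degree is large enough for the next one to begin.

\begin{proof}[Proof of Theorems A and B]
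Let $(K_i,h_i)_{i\geq1}$ be a test sequence at $1$. Fix a polynomial $F_0$ and a sequence $(r_i)_{i\geq1}$ in $[1/2,1)$ increasing to $1$. Let $\lambda_i$, $N_i$ and $\alpha_i$ be given by Proposition \ref{prop-block} for $K_i$, $h_i$, $r_i$ and $\ell=i$. Decreasing the $\alpha_i$ and then increasing the $N_i$, we may assume that $(\alpha_i)_i$ is non-increasing and that
\begin{equation}\label{eq-N}
N_i\geq\max\{i,2/\alpha_i\}\qquad\text{and}\qquad\varepsilon_n\leq\tfrac12\alpha_i\lambda_i^{-i}\quad\text{for }n\geq N_i-i.
\end{equation}

Let $i_0=1$ and choose an integer $v_0\geq\max\{N_1,\deg F_0,\Vert F_0\Vert_{\frac12\Dbar}+1\}$. Suppose that $i_p$, $v_p\geq N_{i_p}$ and $F_p\in\PP[0,v_p]$ have been defined. Let $F_{p+1}$ be the polynomial $\Phi$ given by Proposition \ref{prop-block} for the data of index $i_p$, with $v=v_p$ and $F=F_p$. Then put
\[
v_{p+1}=\lambda_{i_p}v_p,\qquad
i_{p+1}=\begin{cases}i_p+1&\text{if }v_{p+1}\geq N_{i_p+1},\\ i_p&\text{otherwise.}\end{cases}
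\]
The proposition does apply at each step. Indeed $\sum_p1/v_p\leq2/v_0\leq1$, so (a) gives $\Vert F_p\Vert_{\frac12\Dbar}\leq v_0\leq v_p$.

Since $v_p\to\infty$, the sequence $(i_p)_p$ tends to infinity and takes every positive integer value. By (a), $(F_p)_p$ converges in $H(\D)$ to a function $f$ such that
\[
S_{v_p}f=F_p,\qquad\Vert S_{v_{p+1}}f-h_{i_p}\Vert_{K_{i_p}}\leq2/i_p,\qquad\Vert f-F_0\Vert_{r_1\Dbar}\leq2/v_0.
\]
Thus $f\in\UU(\D)$. As $F_0$ and $r_1$ are arbitrary and $v_0$ can be arbitrarily large, the functions obtained in this way are dense in $H(\D)$.

Fix $j\geq1$. Let $p\geq1$ be so large that $i_{p-1}\geq j$, write $i=i_p$, and let $v_p<n\leq v_{p+1}$. By (b) at the previous step and \eqref{eq-N},
\[
|F_p^{(j)}|-1\geq\alpha_iv_p^j-1\geq\tfrac12\alpha_iv_p^j\quad\text{on }\T.
\]
Using \eqref{eq-shift}, (c), the bound $n\leq\lambda_iv_p$ and \eqref{eq-N}, we get
\[
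\big|S_{n-j}(f^{(j)})\big|=\big|(S_nF_{p+1})^{(j)}\big|\geq\tfrac12\alpha_i\lambda_i^{-i}n^j\geq\varepsilon_{n-j}(n-j)^j\quad\text{on }\T.
\]
This proves Theorem A. For the same $n$ we have $\varepsilon_n\leq\alpha_i$, so (d) gives the alternative in Theorem B. The last assertion of that theorem corresponds to $\varepsilon_n=(n+1)^{-1/2}$.
\end{proof}

The next proposition shows that both rates are best possible.

\begin{prop}\label{prop-sharp}
Let $f\in\UU(\D)$.
\begin{enumerate}
\item For every $j\geq1$ and $\zeta\in\T$, we have $\liminf_nn^{-j}|S_n(f^{(j)})(\zeta)|=0$.
\item For every $\varepsilon>0$, we have $e^{-\varepsilon n}<|\widehat f(n)|<e^{\varepsilon n}$ for infinitely many $n$.
\end{enumerate}
\end{prop}

\begin{proof}
The closed disc $D$ with centre $2\zeta$ and radius $1$ belongs to $\MM(\D)$ and contains $\zeta$. Bernstein's inequality gives $\Vert(S_nf)^{(j)}\Vert_D\leq n^j\Vert S_nf\Vert_D$, and $\Vert S_nf\Vert_D\to0$ along a subsequence. Together with \eqref{eq-shift}, this proves (1). Assertion (2) holds because the radius of convergence of $f$ is exactly $1$.
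\end{proof}

\subsection{Simply connected domains - Proof of Theorem C}

When no rate is required, Proposition \ref{prop-pert} leads to a general principle. Any sequence of approximations can be realised by partial sums without creating new finite limit points at a given point outside $\Omega$. Here a limit point of a sequence means the limit of a subsequence.

\begin{theorem}\label{thm-limit}
Let $\Omega$ be a simply connected domain containing $0$, and let $\zeta\in\C\setminus\Omega$. For $i\geq1$, let $K_i\in\MM(\Omega)$ contain $\zeta$ and let $h_i$ be a polynomial. There exist $f\in H(\Omega)$ and an increasing sequence of integers $(v_i)_i$ such that:
\begin{enumerate}
\item $\Vert S_{v_i}f-h_i\Vert_{K_i}\to0$;
\item for every $j\geq0$, each finite limit point of $(S_n(f^{(j)})(\zeta))_n$ is a limit point of $(h_i^{(j)}(\zeta))_i$.
\end{enumerate}
\end{theorem}

\begin{proof}
After the change of variable $z\mapsto\zeta z$, we may assume that $\zeta=1$. Let $(L_i)_i$ be an exhaustion of $\Omega$ by full compact sets containing $0$. Start with $F_0=0$ and $v_0=0$, and suppose that $F_{i-1}\in\PP[0,v_{i-1}]$ has been built.

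Let $K'$ be a full compact neighbourhood of $K_i$ disjoint from $L_i$, and let $\kappa$ be given by Proposition \ref{prop-pert} for $X=K'\cup L_i$. Choose $\tau\geq\kappa^2$ as in Lemma \ref{lem-inc}, applied to $K'$, $L_i$, a bounded open set $U\supset K'$ and $\Lambda=2$. For large $s$, let $P\in\PP[s,\tau s]$ be given by this lemma for $\vp=h_i-F_{i-1}$. Let $F_i$ be the polynomial $\Phi$ of Proposition \ref{prop-pert} for $\ell=i$, $A=F_{i-1}+P$ and $B_0=0$, and put $v_i=\kappa\tau s$.

If $s$ is large enough, then $v_i>v_{i-1}$ and $S_{v_{i-1}}F_i=F_{i-1}$. Moreover, by (i) and Cauchy's estimates,
\[
\Vert F_i-F_{i-1}\Vert_{L_i}\leq2^{-i}\qquad\text{and}\qquad\Vert F_i^{(j)}-h_i^{(j)}\Vert_{K_i}\leq2^{-i}\quad(0\leq j\leq i).
\]
By (i), (iii) and \eqref{eq-der}, we can also ensure that, for $0\leq j\leq i$, the number $(S_nF_i)^{(j)}(1)$
\begin{itemize}
\item lies within $2^{-i}$ of $F_{i-1}^{(j)}(1)$ if $v_{i-1}<n<s$;
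\item has modulus at least $i$ if $s\leq n<\tau s$;
\item lies within $2^{-i}$ of $F_i^{(j)}(1)$ if $\tau s\leq n\leq v_i$.
\end{itemize}

The sequence $(F_i)_i$ converges in $H(\Omega)$ to a function $f$ with $S_{v_i}f=F_i$, so (1) holds. If $i\geq j+2$ and $v_{i-1}<n\leq v_i$, then $(S_nf)^{(j)}(1)$ either has modulus at least $i$, or lies within $2^{2-i}$ of one of the numbers $h_{i-1}^{(j)}(1)$ and $h_i^{(j)}(1)$. In view of \eqref{eq-shift}, this gives (2).
\end{proof}

\begin{proof}[Proof of Theorem C]
Let $\zeta\in\partial\Omega$, let $(K_i,g_i)_i$ be a test sequence at $\zeta$, and fix $i$. A point $b\in\Omega$ can be joined to $\infty$ outside $K_i$, so $\sqrt{z-b}$ has a holomorphic branch near $K_i$. Choose $\rho>0$ so small that $\psi_b=\rho\sqrt{z-b}$ satisfies $\Vert\psi_b\Vert_{K_i}<1/i$ for all $b\in\Omega$ with $|b-\zeta|\leq1$.

For $j\geq1$, the quantity $|\psi_b^{(j)}(\zeta)|$ is a positive constant times $|\zeta-b|^{1/2-j}$. Taking $b$ close to $\zeta$, we obtain $|(g_i+\psi_b)^{(j)}(\zeta)|>i$ for $1\leq j\leq i$. Runge's theorem, on a full compact neighbourhood of $K_i$, then gives a polynomial $h_i$ with
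\[
\Vert h_i-g_i\Vert_{K_i}<1/i\qquad\text{and}\qquad|h_i^{(j)}(\zeta)|>i\quad(1\leq j\leq i).
\]
Let $f$ be given by Theorem \ref{thm-limit} for $(K_i,h_i)_i$. By (1), $f\in\UU(\Omega)$. By (2), $S_n(f^{(j)})(\zeta)\to\infty$ for every $j\geq1$. In particular, $f^{(j)}$ is not $K$-universal if $\zeta\in K$.

It remains to recall the classical argument for the converse. If $K\in\MM(\Omega)$ does not meet $\partial\Omega$, it has a neighbourhood $K'\in\MM(\Omega)$. Given $f\in\UU(\Omega)$ and a polynomial $g$, some subsequence of $(S_nf)_n$ converges uniformly on $K'$ to a polynomial whose $j$-th derivative is $g$. The $j$-th derivatives of these partial sums converge to $g$ uniformly on $K$. We conclude by \eqref{eq-shift} and Mergelyan's theorem.
\end{proof}

The case $j=0$ of Theorem \ref{thm-limit} has a consequence of its own. For the iterates of an operator, if the union of two orbits is dense, then one of them is dense (Costakis, Peris), and a somewhere dense orbit is dense (Bourdon and Feldman). Whether partial sums share these properties was left open in \cite{CMo}. A counterexample on one closed disc is given in \cite{CM2}, where the case of an arbitrary compact set is posed as a problem.

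\begin{cor}\label{cor-pm}
Let $\zeta\in\C\setminus\D$. There exists $f\in H(\D)$ such that the set $\{S_nf:n\in\N\}\cup\{S_n(-f):n\in\N\}$ is dense in $A(K)$ for every $K\in\MM(\D)$, while neither $f$ nor $-f$ is $K$-universal when $\zeta\in K$.
\end{cor}

\begin{proof}
Take a test sequence $(K_i,h_i)_i$ at $\zeta$, and replace $h_i$ by $-h_i$ whenever $\operatorname{Re}h_i(\zeta)<0$. Then apply Theorem \ref{thm-limit}. Density follows from (1). By (2), every finite limit point of $(S_nf(\zeta))_n$ has non-negative real part.
\end{proof}

\subsection{Open problems}

Theorem A gives divergence on the whole boundary of the disc, whereas Theorem C deals with one boundary point at a time. The reason is that Proposition \ref{prop-pert} controls the partial sums on a single circle centred at the origin.

\begin{question}
For which bounded simply connected domains $\Omega$ containing $0$ does there exist $f\in\UU(\Omega)$ such that $S_n(f')\to\infty$ uniformly on $\partial\Omega$?
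\end{question}

Our proof of Theorem D makes no attempt to optimise the constant $c$. We expect the best rate of decay to be governed by an extremal problem of weighted potential theory, in the spirit of \cite{PV}.

\begin{question}
What is the supremum of the constants $c$ for which Theorem D holds, in terms of the set $X$?
\end{question}

\end{document}
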